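\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vf}{\varphi}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thesection}{\Roman{section}}

\title{Superintegrability of the Tremblay--Turbiner--Winternitz systems from their exact solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given that the Tremblay--Turbiner--Winternitz Hamiltonians $H_k$ are exactly solvable and integrable for real $k$, and superintegrable for integer and rational $k$. The additional integral comes from the argument that gives orthogonal polynomials their three-term recurrence. For integer $k$ it is a sum of repeated commutators of $H_k$ with the function $r^{2k}\cos^2k\vf$. This formula yields every part of the original conjecture: the order $2k$, the algebraic form, the hidden algebra $g^{(k)}$ and the reduction to a square. The quasi-exactly solvable extension is also recovered.
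\end{abstract}

\section{Introduction}

Three properties of a quantum system on a plane concern us here. The system is \emph{exactly solvable} if its spectrum and eigenfunctions can be found by linear algebra, once a common gauge factor has been removed. It is \emph{integrable} if the Hamiltonian commutes with a second, independent differential operator. It is \emph{superintegrable} if the Hamiltonian also commutes with a third one. We call operators independent when their principal symbols are functionally independent. This excludes any linear relation among their ordered products, as one sees from the terms of highest order.

Tremblay, Turbiner and Winternitz \cite{TTW} introduced the Hamiltonians
\begin{equation}\label{H}
 H_k=-\pa_r^2-\frac1r\pa_r+\om^2r^2+\frac{1}{r^2}\cX_k\,,\qquad
 \cX_k=-\pa_\vf^2+\frac{\al k^2}{\cos^2k\vf}+\frac{\beta k^2}{\sin^2k\vf}\,,
\end{equation}
on the sector $0<\vf<\pi/2k$. Since $H_k$ is even in $k$, we take $k>0$. The values $k=1,2,3$ give the Smorodinsky--Winternitz, rational $BC_2$ and Wolfes models. In \cite{TTW} the family was shown to be exactly solvable and integrable, and to have a hidden algebra for integer $k$. A third integral, of order $2k$, was computed for $k\le4$. Its existence and structure for all integer $k$ were conjectured.

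We prove these results together with the whole conjecture. For integer $k$ the third integral is
\begin{equation}\label{Y}
 \cY_{2k}=\frac{1}{4^k(2k)!}\prod_{j=1}^{k}\Big(\ad_{H_k}^2-16\,\om^2j^2\Big)\big(r^{2k}\cos^2k\vf\big)\,,
 \qquad \ad_HA=[H,A]\,.
\end{equation}
It is conserved for a simple reason. Multiplication by $r^{2k}\cos^2k\vf$ raises the energy by at most $k$ steps of size $4\om$. Being a symmetric operator, it also lowers the energy by at most $k$ steps. The product in (\ref{Y}) deletes all these transitions.

Superintegrability of (\ref{H}) is known \cite{Quesne,KKM10,KKM11}. The commutator identity behind (\ref{Y}) is due in substance to Odake and Sasaki \cite{OS}, who derived it from a Lax pair. Our contribution is the elementary proof of this identity, the deduction of the full conjecture from it, and its extension to rational $k$. The earlier proofs are compared with ours in Section~\ref{S:super}. No result of those papers, or of \cite{TTW}, is assumed.

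\section{Exact solvability}\label{S:es}

Write $\al=a(a-1)$ and $\beta=b(b-1)$. Unless stated otherwise $\om,a,b>0$, which covers all $\al,\beta\ge-1/4$. Put
\[
 \ga=k(a+b)\,,\qquad t=r^2\,,\qquad z=\sin^2k\vf\,,\qquad D=\tfrac12r\pa_r\,.
\]
Differentiation shows that the function
\[
 \Psi_0=r^{\ga}\cos^ak\vf\,\sin^bk\vf\;e^{-\om t/2}
\]
satisfies $\cX_k\Psi_0=\ga^2\Psi_0$ and $H_k\Psi_0=E_0\Psi_0$, where $E_0=2\om(\ga+1)$. The gauge-rotated operators $x_k=\Psi_0^{-1}(\cX_k-\ga^2)\Psi_0$ and $h_k=\Psi_0^{-1}(H_k-E_0)\Psi_0$ are therefore
\begin{align}
 x_k&=-\Psi_0^{-2}\pa_\vf\Psi_0^2\pa_\vf
 =4k^2\Big[z(z-1)\pa_z^2+\big((a+b+1)z-b-\tfrac12\big)\pa_z\Big]\,,\label{x}\\
 h_k&=-\Psi_0^{-2}\nabla\cdot\Psi_0^2\nabla=4\om D-\Delta\,,\qquad
 \Delta=t^{-1}\big[4D(D+\ga)-x_k\big]\,.\label{h}
\end{align}
These identities hold for arbitrary $\om,a,b$.

On the basis $1,z,z^2,\dots$ the operator $x_k$ is triangular, with distinct diagonal entries $4kn(kn+\ga)$. It thus has a monic polynomial eigenfunction $\Phi_n(z)$ of each degree $n$. Let $\cP$ be the real span of the functions
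\[
 f_{N,n}=t^{N+kn}\Phi_n(z)\,,\qquad N,n=0,1,2,\dots
\]
By (\ref{h}),
\begin{equation}\label{tri}
 h_kf_{N,n}=4\om(N+kn)f_{N,n}-4N(N+2kn+\ga)f_{N-1,n}\,.
\end{equation}
For fixed $n$ this is again triangular with distinct diagonal entries. Hence $\cP$ has a basis of joint eigenfunctions of $h_k$ and $x_k$ of the form $\Xi_{N,n}=f_{N,n}+\sum_{N'<N}c_{N'}f_{N',n}$. The corresponding energies are
\begin{equation}\label{E}
 E_{N,n}=E_0+4\om(N+kn)=2\om\big[2N+(2n+a+b)k+1\big]\,.
\end{equation}
One recognizes the Jacobi operator in (\ref{x}), and the recursion for the Laguerre coefficients in (\ref{tri}). Thus
\begin{equation}\label{Xi}
 \Xi_{N,n}\ \propto\ t^{kn}\,L_N^{(2kn+\ga)}(\om t)\,P_n^{(a-1/2,\,b-1/2)}(2z-1)\,.
\end{equation}
The right-hand side is polynomial in $a$ and $b$, so it solves the eigenvalue equation for all their values.

We equip $\cP$ with the scalar product
\begin{equation}\label{sp}
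 \langle f,g\rangle=\int fg\,\Psi_0^2\;r\,dr\,d\vf\,,
\end{equation}
the integral being taken over the sector. The divergence forms in (\ref{x}) and (\ref{h}) show that \emph{$x_k$ and $h_k$ are symmetric on $\cP$}. Indeed, integration by parts leaves no boundary terms: $\Psi_0$ vanishes on the walls, it has Gaussian decay, and the arc $r=\epsilon$ contributes $O(\epsilon^{2\ga})$. In particular the $\Xi_{N,n}$ are mutually orthogonal.

Now let $k$ be an integer, and use the coordinates $t$ and $u=t^kz$. Then $\cP=\R[t,u]$, $D=t\pa_t+ku\pa_u$ and $\pa_z=t^k\pa_u$. Substitution in (\ref{h}) gives the algebraic form
\begin{equation}\label{halg}
\begin{split}
 h_k={}&4\om(t\pa_t+ku\pa_u)-4t\pa_t^2-8ku\pa_t\pa_u-4(\ga+1)\pa_t\\
 &-4k^2t^{k-1}\big[u\pa_u^2+(b+\tfrac12)\pa_u\big]\,.
\end{split}
\end{equation}
For a positive integer $s$, the flag $\cP^{(s)}$ consists of the spaces
\[
 \cP^{(s)}_M=\operatorname{span}\{t^iu^j:\ i+sj\le M\}\,,\qquad M=0,1,2,\dots
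\]
It is preserved by the operators
\begin{equation}\label{gen}
 J^1=\pa_t\,,\quad J^2=t\pa_t\,,\quad J^3=su\pa_u\,,\quad
 R_i=t^i\pa_u\ \ (0\le i\le s)\,,\quad T_s=u\pa_t^s\,.
\end{equation}
Together with $J^4_\cN=t(J^2+J^3-\cN)$, which is needed only in Section~\ref{S:qes}, they generate the hidden algebra $g^{(s)}$ of \cite{TTW}. Give the monomial $t^iu^j\pa_t^m\pa_u^n$ the \emph{weight} $i-m+s(j-n)$. The following criterion is of the kind developed in \cite{Turbiner}.

\begin{lemma}\label{L:flag}
A differential operator with polynomial coefficients preserves $\cP^{(s)}$ if and only if it has no monomial of positive weight. It is then a polynomial in the generators (\ref{gen}), of degree at most its order.
\end{lemma}

\begin{proof}
The part of weight $w$ raises the weight of each $t^iu^j$ by $w$. So the flag is preserved exactly when the parts with $w>0$ annihilate all polynomials, that is, when they vanish.

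Take a monomial of weight at most $0$, and for the moment let its letters commute. Remove as many factors $u\pa_u$ as possible. If some $u$ remain, the weight condition supplies enough $\pa_t$ to complete each of them to $T_s$. If some $\pa_u$ remain, let each in turn absorb $s$ powers of $t$, or as many as are left, to form an $R_i$. What remains is $t^{i'}\pa_t^{m'}$ with $i'\le m'$, which is $(J^2)^{i'}(J^1)^{m'-i'}$. Every factor contains a derivative, so the number of factors is at most the order. The true product of these factors differs from the monomial by terms of the same weight and lower order. Induction on the order finishes the proof.
\end{proof}

The weights in (\ref{halg}) are $0$, $-1$ and $k-1-s$. Hence $h_k$ preserves $\cP^{(s)}$, and is a polynomial in (\ref{gen}), for every $s\ge k-1$.

\section{Complete integrability}

The operator $\cX_k$ involves only $\vf$, so by (\ref{H}) it commutes with $H_k$. We form principal symbols by replacing the Cartesian derivatives $(\pa_x,\pa_y)$ with $\zeta=(\zeta_1,\zeta_2)$. The symbols of $H_k$ and $\cX_k$ are $-|\zeta|^2$ and $-\ell^2$, where $\ell=x\zeta_2-y\zeta_1$, and these are independent. For integer $k$, (\ref{x}) becomes
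\begin{equation}\label{xalg}
 x_k=4k^2\Big[u(u-t^k)\pa_u^2+\big((a+b+1)u-(b+\tfrac12)t^k\big)\pa_u\Big]\,,
\end{equation}
with weights $0$ and $k-s$. We have proved the following.

\begin{theorem}\label{T:es}
For every real $k>0$ the Hamiltonian $H_k$ is integrable and exactly solvable, with energies (\ref{E}) and eigenfunctions $\Psi_0\Xi_{N,n}$. For integer $k$ the operators $h_k$ and $x_k$ have polynomial coefficients in $t,u$. They both preserve $\cP^{(s)}$, and are polynomials in the generators (\ref{gen}), if and only if $s\ge k$.
\end{theorem}

\section{Superintegrability}\label{S:super}

The third integrals for $k\le4$ were obtained in \cite{TTW} by direct computation. Nikitin \cite{Nikitin} has recomputed them and reports errors in the printed expressions. Quesne \cite{Quesne} settled odd $k$ with Dunkl operators of the dihedral group. Kalnins, Kress and Miller treated all rational $k$, first through a canonical form for symmetries \cite{KKM10} and then through recurrences of Laguerre and Jacobi functions \cite{KKM11}. In the second method one composes ladder operators that depend on the quantum numbers. A parity argument turns their combinations into differential operators, and a Wronskian argument shows that these commute with $H_k$. Related constructions appear in \cite{Gonera,BHKN,MP}. That the hidden algebra of the superintegrable system is $g^{(k)}$ for all integer $k$ is still stated as part of a conjecture in \cite{TLW}; see also \cite{LT}.

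The closest work is that of Odake and Sasaki \cite{OS}. Using the universal Lax pair, they proved relation (\ref{closure}) below for the basic invariant polynomials of the Calogero model of any root system. They also noted that the zero-frequency part of such a polynomial is conserved. For integer $k$, (\ref{H}) is the Calogero model of $I_2(2k)$. In one variable, Odake \cite{Odake} has connected relations of this type with recurrences for orthogonal polynomials.

We use no Lax pair, Dunkl operator or ladder operator, and not even formula (\ref{Xi}). We need only that $h_k$ is triangular and symmetric. The proof of the next lemma is the classical proof of the three-term recurrence, with eigenspaces in place of single polynomials. Degree means degree of homogeneity in $r$.

\begin{lemma}\label{L:key}
Let $\mathcal V$ be a real space with a positive definite scalar product, spanned by homogeneous functions of non-negative degrees. Let $\Delta$ and $F$ be operators on $\mathcal V$ which change the degree by $-2$ and by an integer $d\ge0$, respectively. Put $h=2\om r\pa_r-\Delta$ with $\om>0$. If $h$ and $F$ are symmetric, then
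\begin{equation}\label{closure}
 \prod_{j=0}^{d}\big(\ad_h-2\om(d-2j)\big)F=0\quad\text{on }\mathcal V\,.
\end{equation}
\end{lemma}

\begin{proof}
For real $m$, let $U_m$ be the span of the homogeneous elements of degrees $m,m-2,m-4,\dots$, and let $V_m$ be the kernel of $h-2\om m$ in $U_m$. Then
\[
 U_m=V_m\oplus V_{m-2}\oplus V_{m-4}\oplus\cdots.
\]
This is trivial for $m<0$. If it holds for $m-2$, then $h-2\om m$ is invertible on $U_{m-2}$ and maps $U_m$ into $U_{m-2}$, so $U_m=V_m\oplus U_{m-2}$. Thus the $V_m$ span $\mathcal V$. They are mutually orthogonal because $h$ is symmetric.

Clearly $FV_m\subset U_{m+d}$. If $l<m-d$, then $FV_l\subset U_{l+d}$ is orthogonal to $V_m$, and so
\[
 \langle V_l,FV_m\rangle=\langle FV_l,V_m\rangle=0\,.
\]
Hence $F=F_0+\dots+F_d$, where $F_j$ maps each $V_m$ into $V_{m+d-2j}$. This means that $[h,F_j]=2\om(d-2j)F_j$, so the $j$th factor in (\ref{closure}) annihilates $F_j$.
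\end{proof}

The conjecture of \cite{TTW} now follows.

\begin{theorem}\label{T:main}
Let $k$ be a positive integer and let $\om,\al,\beta$ be arbitrary real numbers. The operator (\ref{Y}) has the following properties.
\begin{enumerate}
\item[(i)] It commutes with $H_k$.
\item[(ii)] It is formally self-adjoint, has rational coefficients in $x,y$, and has order $2k$ with leading part $[\operatorname{Re}(\pa_x+i\pa_y)^k]^2$. The operators $H_k,\cX_k,\cY_{2k}$ are independent.
\item[(iii)] There is a constant $C_{2k}$ with $\cY_{2k}\Psi_0=C_{2k}\Psi_0$. The operator $y_{2k}=\Psi_0^{-1}(\cY_{2k}-C_{2k})\Psi_0$ has polynomial coefficients in $t,u$. It is a polynomial of degree $2k$ in the generators (\ref{gen}) of $g^{(k)}$, containing the terms\footnote{The conjecture in \cite{TTW} has $(J^1)^k$ inside the bracket. The expressions for $y_2$ and $y_4$ given there show that $(J^2)^k$ is meant.} $4^k[(J^2)^k-T_k](J^1)^k$.
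\item[(iv)] For $\om,a,b>0$, the only flag $\cP^{(s)}$ preserved by all of $h_k,x_k,y_{2k}$ is the one with $s=k$.
\item[(v)] For $\om=\al=0$, it is the square of an integral of order $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $(x+iy)^k=\xi+i\eta$. Then $u=\eta^2$ and $r^{2k}\cos^2k\vf=\xi^2=t^k-u$.

(i) Apply Lemma~\ref{L:key} to $\mathcal V=\R[t,u]$ and $h=h_k$, with $F=t^k-u$ and $d=2k$. It says that the differential operator
\[
 \ad_{h_k}\prod_{j=1}^k\big(\ad_{h_k}^2-16\,\om^2j^2\big)(t^k-u)
\]
annihilates every polynomial in the coordinates $t,u$. This operator is therefore zero. Undoing the gauge rotation gives $[H_k,\cY_{2k}]=0$ for $\om,a,b>0$. The coefficients of this commutator are polynomials in $\om,\al,\beta$, so they vanish for all values of the parameters.

(ii) The map $\ad_{H_k}^2$ preserves formal self-adjointness. The coefficients are rational because the potential equals $\om^2t+k^2t^{k-1}(\al/\xi^2+\beta/\eta^2)$.

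Commutation with $H_k$ raises the order by at most one and acts on the top symbol as $-2\,\zeta\cdot\nabla$, where $\nabla$ differentiates in $x,y$. For a homogeneous polynomial $g$ of degree $d$,
\begin{equation}\label{symb}
 (-2\,\zeta\cdot\nabla)^dg(x,y)=(-2)^d\,d!\;g(\zeta_1,\zeta_2)\,.
\end{equation}
So the symbol of $\cY_{2k}$ is $[\operatorname{Re}(\zeta_1+i\zeta_2)^k]^2=|\zeta|^{2k}\cos^2k\theta$, where $\theta$ is the polar angle of $\zeta$. Since $|\zeta|,\ell,\theta$ are functionally independent, so are the three symbols.

(iii) The operator $\Psi_0^{-1}\cY_{2k}\Psi_0$ is given by (\ref{Y}) with $h_k$ in place of $H_k$. By (\ref{halg}) its coefficients are polynomials in $t,u,\om,a,b$. For $\om,a,b>0$ it preserves $\cP^{(k)}_M$, because it commutes with $h_k$ and this space is the sum of the eigenspaces of $h_k$ in $\R[t,u]$ with eigenvalues at most $4\om M$. By Lemma~\ref{L:flag} the coefficients of its monomials of positive weight vanish for these parameters, and hence for all parameters. So it maps $1$ to a constant $C_{2k}$, and it is a polynomial of degree at most $2k$ in the generators.

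The coefficient of $\pa_t^{2k}$ is the value of the symbol at $\zeta=\nabla t=(2x,2y)$, namely $4^k\xi^2=4^k(t^k-u)$. The procedure of Lemma~\ref{L:flag} turns $4^k(t^k-u)\pa_t^{2k}$ into $4^k[(J^2)^k-T_k](J^1)^k$ plus terms of lower order.

(iv) Theorem~\ref{T:es} excludes $s<k$. Let $s>k$. Then $\Xi_{N,n}$ equals $t^Nu^n$ plus monomials of lower weight, so $\cP^{(s)}_M$ has the orthogonal basis $\{\Xi_{N,n}:N+sn\le M\}$. The operator $y_{2k}$ is symmetric on $\cP$, since $h_k$ and $\xi^2$ are. If it preserved $\cP^{(s)}$, it would therefore conserve $N+sn$ as well as $N+kn$. It would then be diagonal in the basis $\Xi_{N,n}$ and would commute with $x_k$. This is impossible: $\ell$ generates rotations, so the Poisson bracket of $\ell^2$ with $|\zeta|^{2k}\cos^2k\theta$ is not zero.

(v) Take $a=0$ and $\om,b>0$. Now $\Psi_0=\eta^be^{-\om t/2}$ is positive in the doubled sector $0<\vf<\pi/k$ and vanishes on its walls. Take (\ref{sp}) over this sector and put
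\[
 \mathcal V=\R[t,\xi]=\R[t,u]\oplus\xi\,\R[t,u]\,.
\]
The values $a=0$ and $a=1$ both give $\al=0$, and their gauge factors differ by the factor $\xi$. Hence $\xi^{-1}\Delta|_{a=0}\,\xi=\Delta|_{a=1}$, and (\ref{halg}) shows that $\Delta|_{a=0}$ preserves both summands. As before, $h_k$ is symmetric.

Apply Lemma~\ref{L:key} with $F=\xi$ and $d=k$. As in (i), the result is an identity between differential operators, valid for $\al=0$ and all $\om,\beta$. At $\om=0$ it reads $\ad_{H_k}^{k+1}\xi=0$. Only the middle term then survives in the Leibniz expansion of $\ad_{H_k}^{2k}(\xi\cdot\xi)$, so
\[
 \cY_{2k}=\frac{1}{4^k(2k)!}\binom{2k}{k}\big(\ad_{H_k}^k\xi\big)^2
 =\Big(\frac{1}{2^kk!}\ad_{H_k}^k\xi\Big)^2\,.
\]
The operator being squared commutes with $H_k$, and by (\ref{symb}) it has order $k$.
\end{proof}

For $k=1$, formula (\ref{Y}) gives
\[
 \cY_2=\tfrac18\big([H_1,[H_1,x^2]]-16\,\om^2x^2\big)=\pa_x^2-\om^2x^2-\frac{\al}{x^2}\,,
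\]
the Smorodinsky--Winternitz integral. Rational $k$ requires only a different choice of $F$ in Lemma~\ref{L:key}; see the Appendix.

\section{A quasi-exactly solvable extension}\label{S:qes}

For integers $k\ge1$ and $\cN\ge0$, and for $\la>0$, the extension found in \cite{TTW} is
\[
 H^{(qes)}_{k,\cN}=H_k+\la^2t^3+2\la\om t^2-2\la(2\cN+2+\ga)\,t\,.
\]
The added potential is radial, so $\cX_k$ is still an integral. Conjugation by $G=e^{-\la t^2/4}$ replaces $D$ by $D-\la t^2/2$ in (\ref{h}), which gives
\[
 G^{-1}h_kG=h_k+4\la tD-\la^2t^3-2\la\om t^2+2\la(\ga+2)t\,.
\]
Consequently
\[
 (G\Psi_0)^{-1}\big(H^{(qes)}_{k,\cN}-E_0\big)\,G\Psi_0=h_k+4\la\,t(D-\cN)=h_k+4\la J^4_\cN\,,
\]
with $s=k$. This operator preserves $\cP^{(k)}_\cN$, because $D-\cN$ annihilates the monomials of top weight. It is symmetric for the weight $G^2\Psi_0^2$, so it is diagonalizable on this space. Thus $\dim\cP^{(k)}_\cN$ eigenstates are found algebraically.

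\section{Conclusions}

The two expressions for $h_k$ in (\ref{h}) account for the properties of the family (\ref{H}). One is triangular and gives the spectrum. The other is symmetric and turns the upper bound on energy transfer into a lower bound. A polynomial observable then oscillates with finitely many frequencies, so its time average is a finite sum of commutators and hence a differential operator. For $\om>0$ the integral $\cY_{2k}$ is a multiple of the time average of $r^{2k}\cos^2k\vf$.

Lemma~\ref{L:key} uses neither the dimension nor separation of variables, so it is available for other solvable models with harmonic confinement. We have not considered the polynomial algebra generated by $H_k$, $\cX_k$ and $\cY_{2k}$, about which further conjectures are made in \cite{LT,TLW}.

\appendix
\section{Rational $k$}

\begin{theorem}
Let $k=p/q$ with positive integers $p,q$. For all $\om,\al,\beta$, the Hamiltonian $H_k$ has an integral of order $2(p+q-1)$ which is independent of $H_k$ and $\cX_k$.
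\end{theorem}

The existence of a third integral is due to \cite{KKM10}. The order agrees with the degree of the classical integral in \cite{Gonera}.

\begin{proof}
Let $\om,a,b>0$. Multiplication by $t^pz^q$ need not preserve $\cP$, so we first remove its unwanted matrix elements.

On polynomials in $z$, the operators $z$ and $X=x_k+\ga^2$ are symmetric for the angular part of (\ref{sp}). We have $X\Phi_n=\nu_n^2\Phi_n$ with $\nu_n=2kn+\ga$. By degree and symmetry, $z^q\Phi_n$ is a combination of the $\Phi_m$ with $|m-n|\le q$. Put $c_j=2jk$ and
\[
 K_j(A)=[X,[X,A]]-2c_j^2(XA+AX)+c_j^4A\,.
\]
The map $K_j$ preserves symmetry. It multiplies the matrix element of $A$ between $\Phi_m$ and $\Phi_n$ by
\[
 \big[(\nu_m-\nu_n)^2-c_j^2\big]\big[(\nu_m+\nu_n)^2-c_j^2\big]\,,
\]
which vanishes for $|m-n|=j$. Hence the differential operator
\[
 F=t^p\,K_1K_2\cdots K_{q-1}(z^q)
\]
sends $f_{N,n}$ to a combination of $f_{N,n+q}$, $f_{N+p,n}$ and, if $n\ge q$, $f_{N+2p,n-q}$. It thus preserves $\cP$, is symmetric, and raises the degree by $2p$. Put
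\[
 Z=\prod_{j=1}^p\big(\ad_{h_k}^2-16\,\om^2j^2\big)F\,.
\]
By Lemma~\ref{L:key}, $[h_k,Z]$ annihilates $\cP$.

Write $[h_k,Z]=\sum_iA_iD^i$, where the $A_i$ contain no radial derivatives. Then $\sum_i(N+kn)^iA_i\Phi_n=0$ for all $N$ and $n$. This forces $A_i\Phi_n=0$ for all $i$ and $n$, so $A_i=0$. Thus $\cY=\Psi_0Z\Psi_0^{-1}$ commutes with $H_k$. It is given by the same formulas as $Z$, with $H_k,\cX_k$ in place of $h_k,X$. It is therefore polynomial in $\om,\al,\beta$, and the commutation holds for all their values.

It remains to find the symbol. The map $K_j$ sends the symbol $f(\vf)\ell^m$ to $4(f''+c_j^2f)\ell^{m+2}$. The function $z^q$ is a combination of $\cos c_j\vf$, $0\le j\le q$, in which the last coefficient is not zero. So $F$ has the symbol $g(x,y)\,\ell^{2q-2}$, where
\[
 g=r^{2p}(B_0+B_1\cos2p\vf)\,,\qquad B_1\ne0\,,
\]
is a homogeneous polynomial of degree $2p$. Since $(\zeta\cdot\nabla)\ell=0$, formula (\ref{symb}) shows that $\cY$ has the symbol
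\[
 4^p(2p)!\;|\zeta|^{2p}(B_0+B_1\cos2p\theta)\,\ell^{2q-2}\,.
\]
This has degree $2(p+q-1)$ in $\zeta$. It depends on $\theta$, so it is independent of $|\zeta|^2$ and $\ell^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{TTW} F.~Tremblay, A.~V.~Turbiner and P.~Winternitz, An infinite family of solvable and integrable quantum systems on a plane, \emph{J. Phys. A} \textbf{42} (2009) 242001.

\bibitem{Quesne} C.~Quesne, Superintegrability of the Tremblay--Turbiner--Winternitz quantum Hamiltonians on a plane for odd $k$, \emph{J. Phys. A} \textbf{43} (2010) 082001; arXiv:0911.4404.

\bibitem{KKM10} E.~G.~Kalnins, J.~M.~Kress and W.~Miller Jr., Superintegrability and higher order integrals for quantum systems, \emph{J. Phys. A} \textbf{43} (2010) 265205; arXiv:1002.2665.

\bibitem{KKM11} E.~G.~Kalnins, J.~M.~Kress and W.~Miller Jr., A recurrence relation approach to higher order quantum superintegrability, \emph{SIGMA} \textbf{7} (2011) 031; arXiv:1011.6548.

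\bibitem{OS} S.~Odake and R.~Sasaki, Exact Heisenberg operator solutions for multi-particle quantum mechanics, arXiv:0706.0768.

\bibitem{Turbiner} A.~V.~Turbiner, Lie algebras and linear operators with invariant subspaces, \emph{Contemp. Math.} \textbf{160} (1994) 263--310.

\bibitem{Nikitin} A.~G.~Nikitin, Revision of the Tremblay--Turbiner--Winternitz integrals of motion, arXiv:2612.34735.

\bibitem{Gonera} C.~Gonera, On the superintegrability of TTW model, arXiv:1010.2915.

\bibitem{BHKN} A.~Ballesteros, F.~J.~Herranz, \c{S}.~Kuru and J.~Negro, Factorization approach to superintegrable systems: formalism and applications, arXiv:1512.06610.

\bibitem{MP} I.~Marquette and A.~Parr, Superintegrability and deformed oscillator realizations of quantum TTW Hamiltonians on constant-curvature manifolds and with reflections in a plane, arXiv:2309.12622.

\bibitem{TLW} A.~V.~Turbiner, J.~C.~L\'opez Vieyra and P.~Winternitz, Quantum two-dimensional superintegrable systems in flat space: exact-solvability, hidden algebra, polynomial algebra of integrals, arXiv:2512.24045.

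\bibitem{LT} J.~C.~L\'opez Vieyra and A.~V.~Turbiner, Tremblay--Turbiner--Winternitz (TTW) system at integer index $k$: polynomial algebras of integrals, arXiv:2503.09502.

\bibitem{Odake} S.~Odake, Recurrence relations of the multi-indexed orthogonal polynomials IV: closure relations and creation/annihilation operators, arXiv:1606.02836.

\end{thebibliography}

\end{document}
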